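\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\DE}{\mathcal{D}_{\mathcal{E}}}
\newcommand{\one}{\mathbf{1}}

\title[Dirichlet sub-Laplacians without heat kernels]{Dirichlet sub-Laplacians on Carnot groups: spectral properties without heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Carfagnini and Gordina: the Dirichlet sub-Laplacian on a bounded domain in a Carnot group has a discrete spectrum, a spectral gap, and a Hilbert--Schmidt semigroup. All three follow from an elementary estimate for translations and one application of the Cauchy--Schwarz inequality. The proof covers every open set of finite measure. As applications we recover simplicity of the first eigenvalue and the large time behavior of the heat content.
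\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

The subject of this paper is the spectrum of the Dirichlet sub-Laplacian $-\cL_{\Omega}$ on an open subset $\Omega$ of a Carnot group $\G$. The operator is not elliptic in general, and nothing is assumed about $\partial\Omega$. For bounded connected $\Omega$, Carfagnini and Gordina proved in \cite[Theorem 3.3]{CG} that $e^{t\cL_{\Omega}}$ is Hilbert--Schmidt for all $t>0$, that the first eigenvalue is positive, and that the eigenfunctions form an orthonormal basis. Our aim is to prove this from first principles.

The main result is Theorem \ref{t.main}, which contains these statements for every open set of finite measure, together with the bound $\lambda_{n}\geqslant (n/(C|\Omega|))^{2/Q}$, where $Q$ is the homogeneous dimension. The idea is as follows. If $f_{1},\dots,f_{n}$ are orthonormal and have energy at most $\lambda$, then translations of size $\lambda^{-1/2}$ move them only a little. So the kernel $\sum_{j}f_{j}(x)f_{j}(y)$ is large on average over a neighborhood of the diagonal of that width. But its $L^{2}$-norm is only $\sqrt{n}$, and this bounds $n$. Apart from the basic structure of $\G$, we need only the inverse function theorem and the spectral theorem.

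The proof in \cite{CG} rests on the estimate $p_{t}^{\Omega}\leqslant p_{t}\leqslant At^{-Q/2}$ for heat kernels, and so does the shorter argument of Carfagnini, Gordina and Teplyaev \cite[Proposition 2.8]{CGT} when applied to $\G$. There the first inequality comes from the killed diffusion. The second is a substantial result, which can be derived from Sturm's theory \cite{Sturm}, from H\"ormander's theorem and scaling \cite{Hormander, Folland}, or by Nash's method \cite{SaloffCoste}. The last route is the most elementary. It starts from a translation estimate such as Lemma \ref{l.translation}, and then passes through the Nash inequality, the Markov property, a differential inequality, duality, and the existence of a kernel. Lemma \ref{l.count} replaces all of these steps. Another approach is through a compact embedding theorem, as in \cite{CCY}. Compactness gives a discrete spectrum, but it does not by itself give the growth of the eigenvalues needed for the Hilbert--Schmidt property. Our proof uses no heat kernel, stochastic process, hypoellipticity, Sobolev inequality or compactness criterion.

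Several of the ideas have earlier sources. Lemma \ref{l.translation} is known: it is the estimate behind pseudo-Poincar\'e inequalities on groups \cite{Robinson, CSC, SaloffCoste}. We prove it by the conjugation argument familiar from the orbit theorem \cite{Sussmann}, so that the Chow--Rashevskii theorem need not be quoted. The case $n=1$ of Lemma \ref{l.count} is the Faber--Krahn type inequality that such estimates are known to yield. The closest relatives of our counting argument are due to Lyons and Oveis Gharan \cite{LOG} and Judge and Lyons \cite{JL}, who bound spectral functions in terms of the volume of balls, on graphs and on homogeneous Riemannian manifolds respectively. The Dirichlet problem has no translation symmetry, and what makes the argument work here is that symmetry of the ambient group is enough once we integrate along the diagonal. The use of orthonormality to bound Dirichlet eigenvalues from below goes back to Li and Yau \cite{LiYau}, who combined it with the Fourier transform; see also \cite{Strichartz}. The order $n^{2/Q}$ is known as well, and two-sided bounds are obtained from heat kernel estimates in \cite{CCL}. Thus our contribution is the proof, and not the statements.

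Section \ref{s.prelim} contains the definitions. The whole proof of the main theorem is in Section \ref{s.spectral}. Section \ref{s.applications}, which that proof does not need, gives two applications: simplicity of the first eigenvalue with positivity of its eigenfunction, and the large time behavior of the heat content.

\section{Preliminaries}\label{s.prelim}

\subsection{Carnot groups}

\begin{definition}[Carnot groups]
A \emph{Carnot group} is a connected, simply connected Lie group $\G$ with Lie algebra $\mathfrak{g}=V_{1}\oplus\dots\oplus V_{r}$, where $[V_{1},V_{j}]=V_{j+1}$ for $j<r$ and $[V_{1},V_{r}]=\{0\}$. Its \emph{homogeneous dimension} is $Q:=\sum_{j}j\dim V_{j}$.
\end{definition}

Fix an inner product on $V_{1}$ and an orthonormal basis $X_{1},\dots,X_{m}$, viewed as left-invariant vector fields. By definition these fields and their iterated brackets $[X_{i_{1}},[X_{i_{2}},\dots,X_{i_{k}}]\dots]$ span $\mathfrak{g}$.

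Exponential coordinates identify $\G$ with a homogeneous Carnot group on $\mathbb{R}^{N}$, and Lebesgue measure is then a bi-invariant Haar measure, see \cite[Chapters 1 and 2]{BLU}. We write $|E|$ for the measure of $E$. The \emph{dilation} $\delta_{s}$, $s>0$, is the automorphism of $\G$ that acts on $V_{j}$ as multiplication by $s^{j}$. Therefore
\begin{equation}\label{e.scaling}
|\delta_{s}E|=s^{Q}|E|, \qquad X_{i}(f\circ\delta_{s})=s\,(X_{i}f)\circ\delta_{s}.
\end{equation}

\begin{notation}
Functions are real-valued, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^{2}(\G)$. Functions on a subset of $\G$ are extended by zero. The right translations $R_{g}f(x):=f(xg)$ are isometries of $L^{2}(\G)$, and $R_{gh}=R_{g}R_{h}$.
\end{notation}

\subsection{Sub-Laplacians and Dirichlet forms}

The sub-Laplacian is $\cL:=\sum_{i}X_{i}^{2}$. Let $\DE$ be the space of all $f\in L^{2}(\G)$ whose distributional derivatives $X_{i}f$ lie in $L^{2}(\G)$, so that $\langle X_{i}f,\psi\rangle=-\langle f,X_{i}\psi\rangle$ for $\psi\in C_{c}^{\infty}(\G)$. Put
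\[
\cE(f,h):=\sum_{i=1}^{m}\langle X_{i}f,X_{i}h\rangle, \qquad \cE(f):=\cE(f,f).
\]
Then $\DE$ is a Hilbert space with squared norm $\|f\|^{2}+\cE(f)$.

For a non-empty open set $\Omega$ we follow \cite{CG} and let $\DE(\Omega)$ be the closure in $\DE$ of $\{f\in\DE:\operatorname{supp}f\subset\Omega\}$. This space contains $C_{c}^{\infty}(\Omega)$, and its elements vanish a.e.\ outside $\Omega$. Hence $(\cE,\DE(\Omega))$ is a densely defined closed form on $L^{2}(\Omega)$.

\begin{definition}
The \emph{Dirichlet sub-Laplacian} $-\cL_{\Omega}$ is the non-negative self-adjoint operator of this form, and $P_{t}^{\Omega}:=e^{t\cL_{\Omega}}$ is its semigroup.
\end{definition}

In particular, $\cD(-\cL_{\Omega})\subset\DE(\Omega)$, and $\cE(f,h)=\langle-\cL_{\Omega}f,h\rangle$ for all $f\in\cD(-\cL_{\Omega})$ and $h\in\DE(\Omega)$.

\section{Spectral properties of the Dirichlet sub-Laplacian}\label{s.spectral}

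When $\Omega$ is bounded and connected, statements (1)--(3) below are those of \cite[Theorem 3.3]{CG}.

\begin{theorem}\label{t.main}
Let $\Omega\subset\G$ be a non-empty open set of finite measure. The eigenvalues of $-\cL_{\Omega}$, repeated according to multiplicity, form a sequence $\lambda_{1}\leqslant\lambda_{2}\leqslant\cdots$ such that
\begin{equation}\label{e.main}
\lambda_{n}\geqslant\left(\frac{n}{C|\Omega|}\right)^{2/Q}, \qquad n\geqslant1,
\end{equation}
where $C$ depends only on $\G$ and $X_{1},\dots,X_{m}$. Moreover, the following hold.
\begin{enumerate}
\item For each $t>0$ the operator $P_{t}^{\Omega}$ is Hilbert--Schmidt on $L^{2}(\Omega)$, and $\sigma(P_{t}^{\Omega})\setminus\{0\}=\{e^{-\lambda_{n}t}:n\geqslant1\}$.
\item There is a spectral gap: $\lambda_{1}>0$.
\item The space $L^{2}(\Omega)$ has an orthonormal basis $\{\phi_{n}\}_{n\geqslant1}\subset\cD(-\cL_{\Omega})$ with $-\cL_{\Omega}\phi_{n}=\lambda_{n}\phi_{n}$ and $P_{t}^{\Omega}\phi_{n}=e^{-\lambda_{n}t}\phi_{n}$ for all $t>0$.
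\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.discrete}
The operator $\cL_{\Omega}$ has compact resolvent and pure point spectrum.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{c.discrete}]
It is diagonal in the basis $\{\phi_{n}\}$, and $\lambda_{n}\to\infty$.
\end{proof}

The theorem follows from two lemmas.

\begin{lemma}\label{l.translation}
There is a bounded open neighborhood $U$ of the identity such that
\[
\|R_{g}f-f\|^{2}\leqslant s^{2}\,\cE(f) \quad\text{for all } s>0,\ g\in\delta_{s}U,\ f\in\DE.
\]
\end{lemma}

\begin{proof}
Let $\rho(g)$ be the least $L\geqslant 0$ such that $\|R_{g}f-f\|\leqslant L\,\cE(f)^{1/2}$ for all $f\in\DE$, with $\rho(g)=\infty$ if there is none. Then
\begin{equation}\label{e.rho}
\rho(gh)\leqslant\rho(g)+\rho(h), \qquad \rho(\delta_{s}g)=s\rho(g), \qquad \rho(\exp tX_{i})\leqslant|t|.
\end{equation}
The first property follows from $R_{gh}f-f=R_{g}(R_{h}f-f)+(R_{g}f-f)$. For the second, replace $f$ by $f_{s}:=f\circ\delta_{s}$, and note that by \eqref{e.scaling}
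\[
\|R_{g}f_{s}-f_{s}\|^{2}=s^{-Q}\|R_{\delta_{s}g}f-f\|^{2}, \qquad \cE(f_{s})=s^{2-Q}\cE(f).
\]
For the third, integrate the identity
\[
\frac{d}{dt}\langle R_{\exp tX_{i}}f,\psi\rangle=\langle X_{i}f,R_{\exp(-tX_{i})}\psi\rangle, \qquad \psi\in C_{c}^{\infty}(\G),
\]
whose right side is at most $\|X_{i}f\|\,\|\psi\|$ in absolute value.

Let $S$ be the set of $Y\in\mathfrak{g}$ for which $\rho(\exp tY)$ is bounded on $|t|\leqslant1$. It contains every $X_{i}$. It is also invariant under $\operatorname{Ad}_{h}$ for $h=\exp\tau X_{i}$, since by \eqref{e.rho}
\[
\rho\big(\exp(t\operatorname{Ad}_{h}Y)\big)=\rho\big(h\exp(tY)h^{-1}\big)\leqslant2|\tau|+\rho(\exp tY).
\]
Differentiating at $\tau=0$, we see that the linear span of $S$ is invariant under each map $Y\mapsto[X_{i},Y]$. So this span is $\mathfrak{g}$, and $S$ contains a basis $Y_{1},\dots,Y_{N}$. By the inverse function theorem the compact set
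\[
\{\exp(t_{1}Y_{1})\cdots\exp(t_{N}Y_{N}):|t_{1}|,\dots,|t_{N}|\leqslant1\}
\]
contains an open neighborhood $W$ of the identity. By subadditivity $\rho\leqslant L$ on $W$ for some $0<L<\infty$, and by homogeneity we can take $U:=\delta_{1/L}W$.
\end{proof}

From now on $C:=4/|U|$.

\begin{lemma}\label{l.count}
Let $E\subset\G$ have finite measure and let $\lambda>0$. If $f_{1},\dots,f_{n}\in\DE$ are orthonormal in $L^{2}(\G)$, vanish a.e.\ outside $E$, and satisfy $\cE(f_{j})\leqslant\lambda$, then
\[
n\leqslant C|E|\lambda^{Q/2}.
\]
\end{lemma}

\begin{proof}
Put $B:=\delta_{1/\sqrt{\lambda}}U$. For $g\in B$, Lemma \ref{l.translation} gives
\[
\langle f_{j},R_{g}f_{j}\rangle=1-\tfrac12\|R_{g}f_{j}-f_{j}\|^{2}\geqslant\tfrac12.
\]
Let $K(x,g):=\sum_{j}f_{j}(x)f_{j}(xg)$. Substituting $y=xg$ and using orthonormality, we get $\int_{\G}\int_{\G}K^{2}\,dg\,dx=n$. By the Cauchy--Schwarz inequality,
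\[
\frac{n}{2}\,|B|\leqslant\int_{B}\int_{E}K(x,g)\,dx\,dg\leqslant\sqrt{|B|\,|E|\,n}.
\]
Thus $n\leqslant4|E|/|B|=C|E|\lambda^{Q/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For $\lambda>0$ let $H_{\lambda}$ be the range of the spectral projection $\one_{[0,\lambda]}(-\cL_{\Omega})$. By the spectral theorem, $H_{\lambda}$ is an invariant subspace contained in $\cD(-\cL_{\Omega})$, we have $\cE(f)\leqslant\lambda\|f\|^{2}$ on $H_{\lambda}$, and the increasing union of these spaces is dense in $L^{2}(\Omega)$. Lemma \ref{l.count} applies to every finite orthonormal family in $H_{\lambda}$, so
\begin{equation}\label{e.dim}
\dim H_{\lambda}\leqslant C|\Omega|\lambda^{Q/2}.
\end{equation}
Diagonalize $-\cL_{\Omega}$ on each of the finite-dimensional spaces $H_{1}$, $H_{2}\ominus H_{1}$, $H_{3}\ominus H_{2}$, and so on. This produces an orthonormal basis $\{\phi_{n}\}_{n\geqslant1}$ of the infinite-dimensional space $L^{2}(\Omega)$, consisting of eigenfunctions with eigenvalues $0\leqslant\lambda_{1}\leqslant\lambda_{2}\leqslant\cdots$. Since $P_{t}^{\Omega}=e^{t\cL_{\Omega}}$, we obtain (3).

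If $\lambda>\lambda_{n}$, then $\dim H_{\lambda}\geqslant n$. Letting $\lambda\downarrow\lambda_{n}$ in \eqref{e.dim} gives \eqref{e.main}, and the case $n=1$ gives (2).

Finally, $\sum_{n}\|P_{t}^{\Omega}\phi_{n}\|^{2}=\sum_{n}e^{-2\lambda_{n}t}<\infty$ by \eqref{e.main}, so $P_{t}^{\Omega}$ is Hilbert--Schmidt. Its spectrum is the closure of the set of its diagonal entries $e^{-\lambda_{n}t}$, and these tend to $0$. This proves (1).
\end{proof}

\section{Applications}\label{s.applications}

In this section $\Omega$ is a non-empty \emph{connected} open set of finite measure.

\subsection{Simplicity of the first eigenvalue}

In \cite[Theorem 3.10]{CG} simplicity of $\lambda_{1}$ and positivity of $\phi_{1}$ are deduced from two-sided Gaussian bounds and the Krein--Rutman theorem. One can also use a Harnack inequality, as in \cite{KS}. We show that Lemma \ref{l.count} is enough. The technique is classical: the first step below is in the spirit of almost everywhere forms of the strong maximum principle \cite{BP}, and the second is the level set method of De Giorgi and Stampacchia \cite{Stampacchia}.

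We use two elementary facts. First, if $f\in\DE$ and $t\geqslant0$, then $w:=(f-t)^{+}\in\DE$ and
\begin{equation}\label{e.trunc}
X_{i}w=\one_{\{f>t\}}X_{i}f, \qquad\text{so that}\qquad \cE(w)=\cE(f,w).
\end{equation}
In local coordinates in which $X_{i}$ is a partial derivative, this is the usual rule for absolutely continuous functions of one variable. Second, by weak compactness in the Hilbert space $\DE(\Omega)$, the $L^{2}$-limit of a sequence in $\DE(\Omega)$ with bounded energy belongs to $\DE(\Omega)$. Applied to the positive parts of an approximating sequence, these facts show that $f^{+}\in\DE(\Omega)$ whenever $f\in\DE(\Omega)$.

\begin{lemma}\label{l.positive}
A non-negative eigenfunction $u\neq0$ of $-\cL_{\Omega}$ has a positive essential infimum on each compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Let $\eta\in C_{c}^{\infty}(\Omega)$ with $0\leqslant\eta\leqslant1$, and put $M:=1+\sup|\cL\eta|$. For $k>0$ and $t\geqslant0$ let
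\[
w=w_{k,t}:=(\eta-ku-t)^{+}.
\]
Since $0\leqslant w\leqslant\eta$, we have $w\in\DE(\Omega)$, and $\cE(u,w)\geqslant0$ by the eigenvalue equation. Hence by \eqref{e.trunc}
\begin{equation}\label{e.energy}
\cE(w)=\cE(\eta-ku,w)\leqslant\cE(\eta,w)=-\langle\cL\eta,w\rangle\leqslant M\int_{\Omega}w\,dx.
\end{equation}

\emph{Step 1: the set $Z:=\{x\in\Omega:u(x)=0\}$ is null.} As $k\to\infty$, the functions $w_{k,0}$ converge in $L^{2}$ to $h:=\eta\one_{Z}$, and their energies are at most $M|\Omega|$. So $h\in\DE(\Omega)$. On an open set where $\eta=1$ we have $h=\one_{Z}=2(h-\frac12)^{+}$. There \eqref{e.trunc} gives $X_{i}h=2\cdot\one_{Z}X_{i}h$, which forces $X_{i}h=0$. As $\eta$ is arbitrary, $X_{i}\one_{Z}=0$ in $\Omega$ in the sense of distributions. All iterated brackets of the $X_{i}$ then annihilate $\one_{Z}$, and hence so do all coordinate derivatives. Since $\Omega$ is connected, $\one_{Z}$ is a.e.\ constant on $\Omega$. Since $u\neq0$, we get $|Z|=0$.

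\emph{Step 2: a local lower bound.} Put
\[
a(t):=|\{\eta-ku>t\}|, \qquad F(t):=\int_{\Omega}w_{k,t}\,dx=\int_{t}^{\infty}a(s)\,ds.
\]
Suppose $F(t)>0$. By \eqref{e.energy} and the inequality $F^{2}\leqslant a\|w\|^{2}$, the function $w/\|w\|$ has energy at most $Ma/F$. Lemma \ref{l.count} with $n=1$ and $E=\{w>0\}$ yields $1\leqslant Ca\,(Ma/F)^{Q/2}$. Equivalently, $a\geqslant bF^{\theta}$, where $\theta:=Q/(Q+2)$ and $b>0$ does not depend on $k$ or $t$. The function $F$ is Lipschitz and non-increasing, with $F'=-a$ a.e. So if $F(\frac12)>0$, integration over $[0,\frac12]$ gives
\[
F(0)^{1-\theta}\geqslant\tfrac12(1-\theta)b.
\]
But $F(0)\to\int_{Z}\eta\,dx=0$ as $k\to\infty$. Thus $F(\frac12)=0$ for large $k$, and then $u\geqslant1/(2k)$ a.e.\ on $\{\eta=1\}$. It remains to choose $\eta$ equal to $1$ on the given compact set.
\end{proof}

\begin{theorem}\label{t.simple}
The eigenvalue $\lambda_{1}$ is simple, and $\phi_{1}$ can be chosen to have a positive essential infimum on each compact subset of $\Omega$.
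\end{theorem}

\begin{proof}
Let $u$ be an eigenfunction for $\lambda_{1}$. After a change of sign we may assume that $u^{+}\neq0$. By \eqref{e.trunc},
\[
\cE(u^{+})=\cE(u,u^{+})=\lambda_{1}\|u^{+}\|^{2},
\]
that is, $\sum_{n}(\lambda_{n}-\lambda_{1})\langle u^{+},\phi_{n}\rangle^{2}=0$. So $u^{+}$ is an eigenfunction for $\lambda_{1}$. By Lemma \ref{l.positive} it is positive a.e., whence $u=u^{+}$ and $u$ has the stated lower bounds. Every eigenfunction for $\lambda_{1}$ therefore has a strict sign a.e., and no two of them can be orthogonal.
\end{proof}

\begin{remark}[Pointwise positivity]
By H\"ormander's theorem \cite[Theorem 1.1]{Hormander}, every distributional solution of $(\cL+\lambda)u=0$ in an open set is smooth. Theorem \ref{t.simple} shows that the smooth representative of $\phi_{1}$ is positive at every point of $\Omega$, as stated in \cite{CG}. Hypoellipticity serves here only to select the representative.
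\end{remark}

\subsection{Large time behavior of the heat content}

The \emph{heat content} of $\Omega$ is $Q_{\Omega}(t):=\langle P_{t}^{\Omega}\one_{\Omega},\one_{\Omega}\rangle$. The following recovers the limit found in \cite[Section 5.2]{CG}; see also \cite{CGT}.

\begin{corollary}
Let $c_{1}:=\int_{\Omega}\phi_{1}\,dx>0$. Then for all $t>0$
\[
0\leqslant e^{\lambda_{1}t}Q_{\Omega}(t)-c_{1}^{2}\leqslant|\Omega|\,e^{-(\lambda_{2}-\lambda_{1})t}.
\]
In particular, $e^{\lambda_{1}t}Q_{\Omega}(t)\to c_{1}^{2}$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Put $c_{n}:=\langle\one_{\Omega},\phi_{n}\rangle$. By Theorem \ref{t.main}, $Q_{\Omega}(t)=\sum_{n}e^{-\lambda_{n}t}c_{n}^{2}$ and $\sum_{n}c_{n}^{2}=|\Omega|$. By Theorem \ref{t.simple}, $\lambda_{2}>\lambda_{1}$.
\end{proof}

\end{document}
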